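\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\DeclareMathOperator{\dtw}{dtw}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\title{The Complexity of Exact Dynamic Time Warping\\on Piecewise Linear Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic time warping (DTW) distance of two time series that consist of $k$ constant runs can be computed in $\tilde O(k^2)$ time, however long the runs are. It is natural to hope for a similar result when the series consist of $k$ linear segments.

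We show that there is none: exact DTW on piecewise linear time series is NP-hard. We also determine its complexity as a function of $k$ and the uncompressed length~$N$. For polynomial segments of any fixed degree, we give an algorithm with running time $O(kN\log^3N)$. Under the Orthogonal Vectors conjecture for arbitrarily many sets, this is optimal up to subpolynomial factors for every polynomial relation between $k$ and~$N$, already for linear segments. Thus degree zero is the only degree for which the running time can be polynomial in the size of the encoding, unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Dynamic time warping (DTW)~\cite{SC78} compares two time series after stretching them locally in time. The textbook dynamic program needs $\Theta(N^2)$ time for series of length~$N$. Only small savings are known in general~\cite{GS18}, and a polynomial saving would refute the Orthogonal Vectors conjecture~\cite{ABW15,BK15}.\footnote{This conjecture is implied by the Strong Exponential Time Hypothesis, which was announced to be false in October 2026~\cite{Ope26,Cla26}. The Orthogonal Vectors conjecture itself remains open, for two sets and for more; see~\cite{Chu26}. We do not use the Strong Exponential Time Hypothesis.} Assuming that the distance is small does not help much either~\cite{BGK26}.

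Long series are often represented by a short list of segments, each described by a few numbers. One would like to compute their DTW distance in time that depends only on the number $k$ of segments. The following is known (see also \Cref{tab:results}).

\begin{itemize}
\item \emph{Constant segments} (run-length encoding). Froese, Jain, Rymar, and Weller~\cite{FJRW23} gave an exact $O(k^3)$-time algorithm, and they observed that $O(kN)$ time is easy to achieve. Xi and Kuszmaul~\cite{XK22} obtained a $(1+\varepsilon)$-approximation in near-quadratic time. Boneh, Golan, Mozes, and Weimann~\cite{BGMW24} reached $\tilde O(k^2)$ time for the exact distance, which is conditionally optimal.
\item \emph{Linear segments.} Keogh and Pazzani~\cite{KP99} proposed to speed up DTW by aligning whole segments. This is a heuristic and does not return the DTW distance of the encoded series.
\item \emph{Continuous curves.} Buchin, Nusser, and Wong~\cite{BNW22} showed that continuous DTW, with the absolute difference as local cost, can be computed in polynomial time for one-dimensional polygonal curves.
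\end{itemize}

Froese et al.\ closed their paper with two questions. The first asked for a subcubic algorithm and was answered in~\cite{BGMW24}. The second asked for the complexity of DTW under other compressions. The first case to consider is the piecewise linear one, which is the run-length encoding of the successive differences. The results on runs and on continuous curves both suggest that it should be solvable in polynomial time. We know of no earlier exact algorithm that exploits this encoding, and of no hardness result beyond the quadratic bound inherited from uncompressed series.

\begin{table}[t]
\centering
\caption{Exact DTW for series of length at most $N$ with at most $k$ segments. The running-time lower bounds assume Orthogonal Vectors conjectures.}\label{tab:results}
\begin{tabular}{lll}
\toprule
Segments & Upper bound & Lower bound\\
\midrule
single values & $O(N^2)$ \cite{SC78} & $N^{2-o(1)}$ \cite{ABW15,BK15}\\
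constant & $O(k^3)$ \cite{FJRW23}, $\tilde O(k^2)$ \cite{BGMW24} & $k^{2-o(1)}$ \cite{ABW15,BK15}\\
fixed degree $\delta\ge1$ & $O(kN\log^3N)$ (\Cref{thm:algo}) & NP-hard (\Cref{thm:np})\\
 & & $(kN)^{1-o(1)}$ (\Cref{thm:tight})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Our Contributions.}
We answer the second question for all piecewise polynomial encodings of fixed degree, with the usual squared local cost.
\begin{itemize}
\item Exact DTW is NP-hard for integer-valued piecewise linear series (\Cref{thm:np}).
\item For series of lengths $m$ and $n$ with $k$ and $\ell$ segments of any fixed degree, the distance can be computed in $O((kn+\ell m)\log^3(m+n))$ time (\Cref{thm:algo}).
\item This bound is conditionally tight. For no $\tau\in(0,1]$ and $\varepsilon>0$ can series of length $N$ with $N^\tau$ linear segments be compared in $O(N^{1+\tau-\varepsilon})$ time (\Cref{thm:tight}).
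\end{itemize}
So the $O(kN)$ bound, which is far from optimal for runs, is essentially the truth as soon as segments may have a slope.

The hardness results are the main part. They treat the diagonal on which a warping path travels as a register holding a large integer. A crossing of two linear segments tests this integer modulo a number of our choice. The effect of the test is tiny compared with the other costs, which also depend on the register, and we cancel those costs exactly.

Several ingredients are borrowed. The algorithm computes only block boundaries, as in~\cite{FJRW23}, and uses the standard monotone search in planar grids~\cite{AKMSW87,AALM90}. Encoding assignments by residues goes back to Stockmeyer and Meyer~\cite{SM73}. The separators in \Cref{lem:guards} follow the alignment gadget of Bringmann and K\"unnemann~\cite{BK15}. Abboud, Backurs, Bringmann, and K\"unnemann~\cite{ABBK17} proved lower bounds of the form ``compressed size times length'' for grammar-compressed strings, also by distributing an Orthogonal Vectors instance over two strings and their relative shift. Grammars can repeat arbitrary substrings, which linear segments cannot, so their gadgets do not apply here.

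\section{Preliminaries}

\paragraph*{Notation.} We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]$ for $[1,n]$. The sequence of $r$ copies of a value $v$ is $v^r$ when it appears in a concatenation, and $-x$ is the sequence $x$ with all signs flipped. The notation $\tilde O$ hides factors polylogarithmic in the length of the series.

\paragraph*{Time Series.} A time series is a finite sequence of rational numbers.

\begin{definition}
A \emph{degree-$\delta$ encoding} of a time series $x$ is a partition of its indices into intervals, called \emph{segments}, together with a polynomial $F$ of degree at most $\delta$ for each segment such that $x_i=F(i)$ on that segment. All numbers are written in binary.
\end{definition}

Degree $0$ is run-length encoding, and degree $1$ is the piecewise linear encoding. In \Cref{sec:algo} we count arithmetic operations and comparisons. On series of polynomially bounded integers, such as those in \Cref{thm:tight}, each operation takes constant time on a word RAM.

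\paragraph*{Dynamic Time Warping.} Let $x$ and $y$ have lengths $m$ and $n$. The \emph{cell} $(i,j)$ lies in row $i$ and column $j$. It has cost $c(i,j)=(x_i-y_j)^2$ and \emph{offset} $j-i$. A \emph{path} is a sequence of cells joined by \emph{horizontal} steps $(0,1)$, \emph{vertical} steps $(1,0)$, and \emph{diagonal} steps $(1,1)$. These change the offset by $+1$, $-1$, and $0$, respectively. The cost of a path is the sum of the costs of its cells. A \emph{warping path} leads from $(1,1)$ to $(m,n)$. We write $\opt(x,y)$ for the minimum cost of a warping path, so that $\dtw(x,y)=\sqrt{\opt(x,y)}$.

\paragraph*{Orthogonal Vectors.} An instance of $q$-OV consists of $q$ sets, each with $w$ vectors from $\{0,1\}^d$. The question is whether one vector can be chosen from each set so that in every coordinate some chosen vector is zero. We use the following standard conjecture (see, e.g.,~\cite{ABDN18}), which we call the \emph{multi-set OV conjecture}: for no $q\ge2$ and $\varepsilon>0$ can $q$-OV be solved in $O(w^{q-\varepsilon}\poly(d))$ time.

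\section{The Algorithm}\label{sec:algo}

Fix the degree $\delta$. Let $x$ and $y$ have $k$ and $\ell$ segments, and let $N=m+n$. We first expand both series and cut each segment into at most $\delta+1$ monotone \emph{pieces}. A \emph{block} is the product of a piece of $x$ and a piece of $y$. The perimeters of all blocks sum to $O(kn+\ell m)$.

Call a rectangle inside a block \emph{simple} if $x_i-y_j$ does not take both a positive and a negative value on it. Since squaring is monotone on either side of zero, we have the following.

\begin{observation}\label{obs:monotone}
On a simple rectangle, $c(i,j)$ is either non-decreasing in $i$ for all $j$ or non-increasing in $i$ for all $j$. The same holds with $i$ and $j$ exchanged.
\end{observation}

This restricts the shape of cheapest paths.

\begin{lemma}\label{lem:oracle}
The minimum cost of a path between two given cells of a simple rectangle can be computed in $O(\log N)$ time.
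\end{lemma}

\begin{proof}
Let the cells be $(i_0,j_0)$ and $(i_1,j_1)$. If $i_0>i_1$ or $j_0>j_1$, there is no path. Otherwise we distinguish the cases of \Cref{obs:monotone}.

Suppose that $c$ is non-decreasing in both arguments. Consider the cells
\[(\max(i_0,i_1-r),\ \max(j_0,j_1-r)),\qquad 0\le r\le\max(i_1-i_0,j_1-j_0).\]
They form a path with the fewest possible cells. On any other path, the cell $r$ steps before the end has both coordinates at least as large. As costs are non-negative, the displayed path is optimal. It consists of two straight parts, and power-sum formulas give its cost in constant time. The case where $c$ is non-increasing in both arguments is symmetric.

Suppose that $c$ is non-decreasing in $i$ and non-increasing in $j$. Reorder the steps of an optimal path so that the horizontal steps come first, then the diagonal steps, then the vertical steps. For each $r$, this does not increase the row of the $r$-th cell and does not decrease its column. So the new path is optimal too. A path of this shape is determined by its number of diagonal steps. Its cost is a polynomial of degree at most $2\delta+1$ in that number, and the coefficients can be computed in constant time. The remaining case is symmetric.

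It remains to minimize a polynomial $F$ of constant degree over an integer interval. By induction on the degree, split the interval into $O(1)$ parts on which $F(r+1)-F(r)$ is monotone. Binary search locates the sign change in each part. This gives $O(1)$ parts on which $F$ is monotone, and the minimum is at one of their ends.
\end{proof}

Let $D(z)$ be the minimum cost of a path from $(1,1)$ to the cell $z$. The \emph{entries} of a rectangle are the cells of its first row and first column. Its \emph{exits} are the cells of its last row and last column.

\begin{lemma}\label{lem:propagate}
Let $Q$ be a simple $a\times b$ rectangle. Suppose that $D$ is known at all cells outside $Q$ from which a step leads into $Q$. Then $D$ can be computed at all exits of $Q$ in $O((a+b)\log^2N)$ time.
\end{lemma}

\begin{proof}
If $a=1$ or $b=1$, use the textbook recurrence. Otherwise, for an entry $e$, let $D'(e)$ be the minimum of $D$ over the predecessors of $e$ outside $Q$. This value is $0$ for $e=(1,1)$, and it is $\infty$ for any other entry without such a predecessor. For an exit $z$, the value $D(z)$ is the minimum over $e$ of $D'(e)$ plus the cost of a cheapest path from $e$ to $z$. Each term can be evaluated by \Cref{lem:oracle}.

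Order the entries, and also the exits, along the boundary of $Q$ from the corner in the last row and first column to the opposite corner. Let $e(z)$ be the first optimal entry for $z$. We claim that $e(z)\le e(z')$ whenever $z<z'$. Otherwise the two optimal paths share a cell, because the steps form a plane graph with all entries and exits on its outer face. Exchanging the parts after that cell preserves the total cost, so both new paths are optimal. Then $e(z')$ is optimal for $z$, contrary to the choice of $e(z)$.

Hence we can find $e(z)$ for the middle exit by a scan, and recurse on both halves with the range of entries split at $e(z)$. This evaluates $O((a+b)\log N)$ terms.
\end{proof}

\begin{theorem}\label{thm:algo}
For every fixed $\delta$, the DTW distance of two time series of lengths $m$ and $n$, given by degree-$\delta$ encodings with $k$ and $\ell$ segments, can be computed in $O((kn+\ell m)\log^3(m+n))$ time.
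\end{theorem}

\begin{proof}
We partition each block recursively into simple rectangles. Let $v$ be the value of $x$ in the middle row of the current rectangle. Split the rows into two halves, one with $x_i\ge v$ and one with $x_i\le v$. Split the columns into an interval with $y_j\le v$ and an interval with $y_j>v$. Of the four parts, the one with $x_i\ge v\ge y_j$ and the one with $x_i\le v<y_j$ are simple. We recurse on the other two, unless they are empty. A rectangle with one row is cut into at most two simple ones directly.

The two recursive calls have disjoint rows and disjoint columns. Each of the $O(\log N)$ levels therefore produces rectangles whose total perimeter is at most a constant times that of the block.

Process the blocks, and the four parts within each recursive call, in row-major order. Apply \Cref{lem:propagate} to each simple rectangle and store the results in a search tree. A step can leave a rectangle only from an exit, so all required values are available. The total time is $O((kn+\ell m)\log^3N)$, and $D(m,n)=\opt(x,y)$.
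\end{proof}

\section{The Lower Bounds}\label{sec:lower}

Both lower bounds come from one reduction, which starts from a problem about residues.

\begin{definition}
Let $d\ge1$ be a number of \emph{clauses}. A \emph{test} is a triple $(p,z,c)$, where the \emph{modulus} $p$ is $1$ or a prime, $z\in[0,p-1]$, and $c\in[d]$ is the clause of the test. An integer $s$ \emph{passes} the test if $s\equiv z\pmod p$. A list of tests is \emph{satisfiable} if some integer passes $d$ tests that have clauses $1,\dots,d$ and appear in this order in the list. It is \emph{unsatisfiable} if for every integer there is a clause none of whose tests it passes.
\end{definition}

Every list we construct will be of one of these two kinds. Fix a list of $H\ge d$ tests $(p_h,z_h,c_h)$. Let $P$ be the largest modulus and $\Pi$ the product of the distinct moduli. Put
\begin{equation}\label{eq:params}
S=2H,\qquad R=100S^2P,\qquad L=16SR,\qquad T=2L\Pi .
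\end{equation}
An integer $s$ will be represented by the offsets between $Ls$ and $Ls+L/4$. If $s$ passes a test of clause $c$, then a path will be able to earn a reward by moving from offset $Ls+2Rc-R$ to offset $Ls+2Rc+R$.

\paragraph*{The Gadget.}
The core of the gadget for modulus $p$ is a crossing of the two lines $(M-1)i$ and $-j$, where $M=Lp$. Their difference
\[u(i,j)=(M-1)i+j=Mi+(j-i)\]
is congruent to the offset modulo $M$. Note that $2R\le M\le T/2$. The next lemma provides a potential for the costs $u^2$.

\begin{lemma}\label{lem:potential}
There is a cubic polynomial $\Phi(i,j)$ such that for all integers $i,j$, with $u=u(i,j)$,
\begin{align}
\Phi(i,j)-\Phi(i-1,j-1)&=u^2,\label{eq:D}\\
\Phi(i,j)-\Phi(i,j-1)&\ge R^2-M,\label{eq:V}\\
\Phi(i,j-1)-\Phi(i-1,j-1)&=(1-1/M)\bigl(u(u-1)-R^2\bigr).\label{eq:H}
\end{align}
Its coefficients have absolute value $M^{O(1)}$ and denominators dividing $6M$.
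\end{lemma}

\begin{proof}
Let $\Psi(u)=\frac{u^3}{3M}+\frac{u^2}{2}+\frac{Mu}{6}$. Expanding gives
\begin{align*}
\Psi(u)-\Psi(u-M)&=u^2,\\
\Psi(u)-\Psi(u-1)&=\frac1M\Bigl(u+\frac{M-1}2\Bigr)^2-\frac{M^2-1}{12M},\\
\Psi(u-1)-\Psi(u-M)&=\Bigl(1-\frac1M\Bigr)u(u-1)-\frac{(M-1)(M-2)}{6M}.
\end{align*}
Put $\omega=(1-\frac1M)R^2-\frac{(M-1)(M-2)}{6M}$ and $\Phi(i,j)=\Psi(u(i,j))+\omega\,(j-i)$. The first and third identities give \eqref{eq:D} and \eqref{eq:H}. By the second, the left side of \eqref{eq:V} is at least $\omega-M/12\ge R^2-R^2/M-M/4$. This is at least $R^2-M$, since $M\ge2R$.
\end{proof}

We will have to cancel cubic polynomials in the offset. Linear segments suffice for this. Let $b$ be a large integer, to be fixed below. Define $\mu(j)=bj$ for $j\in[0,6T]$ and $\mu(j)=0$ for all other integers $j$.

\begin{lemma}\label{lem:cancel}
For every polynomial $\pi$ of degree at most three, there is a function $\lambda\colon\mathbb Z\to\mathbb Q$ that vanishes outside $[-3T,3T]$, is affine on $[-3T,3T-1]$, and makes
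\[\sum_i\lambda(i)\mu(i+t)-\pi(t)\]
constant for $t\in[-3T,3T]$. If the coefficients of $\pi$ have absolute value at most $A$ and common denominator $\Delta$, then $|\lambda|\le AT^{O(1)}/b$, and the denominators of $\lambda$ divide $O(1)\cdot b\Delta$.
\end{lemma}

\begin{proof}
Consider three choices of $\lambda$ on $[-3T,3T]$: the indicator of the point $3T$, the constant $1$, and the identity. For $|t|\le3T$, the sum is, respectively,
\[b\,(3T+t),\qquad b\sum_{j=0}^{3T+t}j,\qquad b\sum_{j=0}^{3T+t}(j-t)j .\]
These are polynomials in $t$ of degrees $1,2,3$, with leading coefficients $b$, $b/2$, $-b/6$. Solving a triangular system gives the required linear combination and the stated bounds.
\end{proof}

Let $B=b^2$. The gadget consists of the two sequences
\[
\xi(i)=\begin{cases}-B+\lambda^-(i+20T),& i<-T,\\ (M-1)i,&|i|\le T,\\ B+\lambda^+(i-20T),& i>T,\end{cases}
\qquad
\eta(j)=\begin{cases}-3B+\mu(j+20T),& j<-3T,\\ -j,&|j|\le3T,\\ 3B+\mu(j-20T),& j>3T.\end{cases}
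\]
The middle cases are the \emph{core} rows and the \emph{core} columns.

It remains to choose $\lambda^+$ and $\lambda^-$. Let $e(j)=B^2$ for $|j|\le3T$ and $e(j)=4B^2$ otherwise. The excess costs of the diagonal with offset $t$, after and before the core rows, are the finite sums
\[A^+(t)=\sum_{i>T}\Bigl((\xi(i)-\eta(i+t))^2-e(i+t)\Bigr),\qquad
A^-(t)=\sum_{i<-T}\Bigl((\xi(i)-\eta(i+t))^2-e(i+t)\Bigr).\]
Separating the core columns from the others gives
\begin{align*}
A^+(t)&=\sum_{j=T+1+t}^{3T}(j^2+2Bj)-2\sum_i\lambda^+(i)\mu(i+t)+\text{const}&&\text{for }t\in[-3T,2T],\\
A^-(t)&=\sum_{j=-3T}^{-T-1+t}(j^2-2Bj)-2\sum_i\lambda^-(i)\mu(i+t)+\text{const}&&\text{for }t\in[-2T,3T].
\end{align*}
In both lines the first sum is a cubic polynomial in $t$. By \Cref{lem:cancel}, we can choose $\lambda^+$ and $\lambda^-$ so that, on these ranges of $t$,
\begin{equation}\label{eq:cancel}
A^+(t)=\kappa^+-\Phi(T,T+t),\qquad A^-(t)=\kappa^-+\Phi(-T-1,-T-1+t)
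\end{equation}
for constants $\kappa^+$ and $\kappa^-$. The polynomials to be cancelled have coefficients of absolute value at most $BT^{O(1)}$. Hence $|\lambda^\pm|\le bT^{O(1)}$, with an exponent independent of $b$.

\paragraph*{The Time Series.}
For each test $h$, choose \emph{shifts} $\alpha_h,\beta_h\in[0,Lp_h-1]$ with
\begin{equation}\label{eq:shift}
\beta_h-\alpha_h=Lz_h+2Rc_h .
\end{equation}
One valid choice is $\alpha_h=0$. Take the gadget $(\xi,\eta)$ for modulus $p_h$. Let $X_h$ be the restriction of $\xi$ to $[-40T-\alpha_h,40T-\alpha_h]$, and let $Y_h$ be the restriction of $\eta$ to $[-40T-\beta_h,40T-\beta_h]$. We define the concatenations
\[x=(-B)^{T+1}\,X_1\,(-X_1)\cdots X_H\,(-X_H)\,(-B)^{T+1},\qquad y=0\;Y_1\,(-Y_1)\cdots Y_H\,(-Y_H)\;0 .\]
We index both series so that $X_1$ and $Y_1$ start at position $1$. A warping path then starts at offset $T$ and ends at offset $-T$.

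\begin{observation}\label{obs:multiset}
Both series have $O(S)$ linear segments and length $O(ST)$. Given $d$ and the list of moduli, $x$ depends only on the $\alpha_h$ and $y$ only on the $\beta_h$. The multisets of values of $x$ and of $y$ do not depend on the shifts.
\end{observation}

For the last claim, note that increasing $\alpha_h$ by one replaces a value $B$ by $-B$ in $X_h$ and does the opposite in $-X_h$. The same holds for $\beta_h$ with $\pm3B$.

There are $S$ copies of gadgets, which we number $g=1,\dots,S$. Every second copy is negated, which does not affect its costs. The \emph{local} coordinates of a cell in copy $g$ are its arguments of $\xi$ and $\eta$. Let $\phi_g$ be the value \eqref{eq:shift} for the test of copy $g$. Then a cell with offset $t$ has local offset $t-\phi_g$, and $0<\phi_g<T/2$.

We count the first and last column as core columns. A \emph{rest} is a maximal interval of non-core rows or of non-core columns. Each series has rests $0,\dots,S$, whose values alternate in sign, starting with a negative one.

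Call a warping path \emph{synchronized} if it has exactly one cell in each rest row and in each rest column, and each rest column is matched with a rest row of the same sign. For example, the path that follows offset $0$, with vertical steps only in the first and last column, is synchronized.

\begin{lemma}\label{lem:sync}
There is a choice $b=T^{O(1)}$ for which every optimal warping path is synchronized.
\end{lemma}

\begin{proof}
Let $\bar x_i=\pm1$ on rest rows and $\bar y_j=\pm3$ on rest columns, according to their signs. Let $\bar x_i=0$ and $\bar y_j=0$ on core rows and core columns. For an absolute constant $a$, both $|x_i-B\bar x_i|$ and $|y_j-B\bar y_j|$ are at most $bT^a$. If $b\ge T^a$, then $c(i,j)$ differs from $B^2(\bar x_i-\bar y_j)^2$ by at most $20BbT^a$. A path has at most $T^3$ cells, so for $b=41T^{a+3}$ these errors sum to less than $B^2/2$. An optimal path therefore minimizes the integer $\sum(\bar x_i-\bar y_j)^2$.

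Give the first cell of the path in each rest row a credit of $1$, and its first cell in each rest column a credit of $3$. The total credit is the same for all warping paths. The value $(\bar x_i-\bar y_j)^2$ of a cell is
\begin{itemize}
\item $0$ for a core row and a core column,
\item $1$ for a rest row and a core column,
\item $9$ for a core row and a rest column,
\item $4$ for two rests of equal sign, and $16$ for two rests of opposite signs.
\end{itemize}
So each cell's value is at least its credit. Equality holds in all cells exactly if the path is synchronized, and such a path exists.
\end{proof}

A synchronized path makes horizontal steps only in core rows. It crosses each rest of $y$ diagonally inside a single rest of $x$ of the same sign. As the signs alternate, different rests of $y$ use different rests of $x$. Hence rest $g$ of $y$ is crossed inside rest $g$ of $x$, at some offset $t_g$. Between rests $g-1$ and $g$, all cells in core rows lie in the core of copy $g$.

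We assign \emph{charges} to the steps of a synchronized path.
\begin{itemize}
\item A horizontal step is charged $(1-1/M)(u(u-1)-R^2)$. Here $M$ belongs to the current gadget, and $u$ is evaluated at the local coordinates of the cell entered.
\item A vertical step outside the first and last column is charged $R^2-LP$.
\item All other steps are charged $0$.
\end{itemize}

\begin{lemma}\label{lem:charges}
There is a number $C$, depending only on the list of moduli, such that every synchronized path costs at least $C$ plus the sum of its charges. Equality holds if the path has no vertical steps outside the first and last column.
\end{lemma}

\begin{proof}
We first bound the offsets $t_g$. Since each rest of $y$ fits into the corresponding rest of $x$, we have $t_g-\phi_g\le2T$ and $t_{g-1}-\phi_g\ge-2T$ for $g\in[S]$. Also $t_0\le T$ and $t_S\ge-T$. All $\phi_g$ lie between $0$ and $T/2$, so
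\[t_g-\phi_g\in[-3T,2T]\qquad\text{and}\qquad t_{g-1}-\phi_g\in[-2T,3T].\]
These are the ranges on which \eqref{eq:cancel} holds.

\emph{Rest rows.} Consider the rows of rest $g$ of $x$. No horizontal step enters them, so the offset does not increase along them. We compare the path with the diagonal of offset $t_g$, thinking of $y$ as extended by zeros on both sides. The two agree on the rest columns.

In an earlier row, the path is in a core column of copy $g$, on or to the right of the diagonal. The cost there is $(B+j)^2$ in local coordinates, which increases with $j$. In a later row, the path is in a core column of copy $g+1$, on or to the left of the diagonal. The cost there is $(B-j)^2$, which decreases with $j$. In the first and last column the cost is $B^2$. Hence the path pays at least as much as the diagonal, namely
\[B^2a_g+3B^2a'_g+A^+_g(t_g-\phi_g)+A^-_{g+1}(t_g-\phi_{g+1}).\]
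Here $a_g$ and $a'_g$ are the lengths of rest $g$ in $x$ and in $y$, and $A^+_0=A^-_{S+1}=0$. The sums $\sum a_g$ and $\sum a'_g$ do not depend on the shifts.

\emph{Core rows.} Use the local coordinates of copy $g$. Let $o$ and $o'$ be the local offsets of the last cells of the path in rows $-T-1$ and $T$. By \eqref{eq:D}, the cost of a cell in a core row is the increase of $\Phi$ along the step entering it, plus a remainder. The remainder is
\begin{itemize}
\item $0$ for a diagonal step,
\item $\Phi(i,j-1)-\Phi(i-1,j-1)$ for a horizontal step into $(i,j)$,
\item $\Phi(i-1,j)-\Phi(i-1,j-1)$ for a vertical step into $(i,j)$.
\end{itemize}
By \eqref{eq:H} and \eqref{eq:V}, the remainder is at least the charge of the step, with equality for non-vertical steps. So the core rows cost at least
\[\Phi(T,T+o')-\Phi(-T-1,-T-1+o)\]
plus the charges of the steps entering them.

\emph{Cancellation.} Add $A^+_g(t_g-\phi_g)$ and $A^-_g(t_{g-1}-\phi_g)$ to the last display. By \eqref{eq:cancel}, the result is $\kappa_g^++\kappa_g^-$ plus
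\[\bigl(\Phi(T,T+o')-\Phi(T,T+t_g-\phi_g)\bigr)+\bigl(\Phi(-T-1,-T-1+t_{g-1}-\phi_g)-\Phi(-T-1,-T-1+o)\bigr).\]
The path makes exactly $o'-(t_g-\phi_g)$ vertical steps between row $T$ and rest $g$ of $y$. It makes exactly $(t_{g-1}-\phi_g)-o$ vertical steps between rest $g-1$ of $y$ and row $-T-1$. By \eqref{eq:V}, the two differences are at least the charges of these steps.

Summing over $g$ proves the claim with $C=B^2\sum a_g+3B^2\sum a'_g+\sum(\kappa_g^++\kappa_g^-)$. Without vertical steps outside the first and last column, every inequality above is an equality.
\end{proof}

A horizontal step has a negative charge exactly if $u\in[-R+1,R]$. We call such a step \emph{rewarded}. Put
\[\Gamma=\sum_{u=-R+1}^{R}\bigl(R^2-u(u-1)\bigr)=\frac{4R^3+2R}{3},\qquad\theta=C-\bigl(d-\tfrac12\bigr)\Gamma .\]
Note that $R^3\le\Gamma\le2R^3$. We can now prove the key lemma.

\begin{lemma}\label{lem:gap}
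If the list of tests is satisfiable, then $\opt(x,y)\le\theta-2$. If it is unsatisfiable, then $\opt(x,y)\ge\theta+2$.
\end{lemma}

\begin{proof}
Suppose that $s$ witnesses satisfiability. We may take $s\in[0,\Pi-1]$. Move vertically in the first column to offset $Ls+R$, and continue diagonally. For $c=1,\dots,d$, consider the first gadget copy of the test $(p,z,c)$ chosen for clause $c$. The path reaches it at offset $Ls+2Rc-R$, that is, at local offset $L(s-z)-R$. In the core row $i=-(s-z)/p$ it therefore meets a cell with $u=-R$. There we make $2R$ horizontal steps, which brings the path to the offset required for the next clause. We finish with vertical steps in the last column.

Outside the first and last column, all local offsets of this path lie in $[-T,T]$, so it is synchronized. Each clause contributes a charge of $-(1-1/M)\Gamma$. By \Cref{lem:charges}, the cost is at most $C-d\Gamma+d\Gamma/L\le\theta-2$.

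Now suppose that the list is unsatisfiable, and take an optimal path. It is synchronized by \Cref{lem:sync}. We show that its charges sum to at least $-(d-1)\Gamma-\Gamma/3$. Then \Cref{lem:charges} gives $\opt(x,y)\ge\theta+\Gamma/6\ge\theta+2$.

Only rewarded steps have negative charges, and each vertical step outside the first and last column is charged $R^2-LP\ge R^2/2$. Inside a core, $u$ increases strictly along the path. So there are at most $2RS$ rewarded steps, and their charges sum to at least $-S\Gamma$.

Consider a rewarded step in a gadget for the test $(p,z,c)$, and let $t$ be the offset it reaches. Since $u\equiv t-Lz-2Rc\pmod{Lp}$, we have
\begin{equation}\label{eq:offset}
t=Ls+2Rc+u\qquad\text{for an integer }s\text{ that passes the test.}
\end{equation}
As $u\in[-R+1,R]$ and $0<2Rc+u\le L/4$, the offset $t$ determines $s$, $c$, and $u$.

\emph{Case 1: two rewarded steps have different values of $s$.} Let $s$ be the smaller value. For each of the $L/4$ integers $t$ with $Ls+L/2<t\le Ls+3L/4$, the path then makes a step between the offsets $t-1$ and $t$, outside the first and last column. If this step is vertical, it is charged at least $R^2/2$. If it is horizontal, then $u\equiv t-2Rc\pmod L$ for some $c\in[d]$. This gives $|u|\ge L/4\ge2R$, so the charge is again at least $R^2/2$. These charges sum to at least $LR^2/8=2SR^3\ge S\Gamma$. Hence the total is non-negative.

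\emph{Case 2: all rewarded steps have the same value of $s$.} By \eqref{eq:offset} and unsatisfiability, they involve at most $d-1$ clauses. Take the first rewarded step to each offset. The charges of these steps sum to at least $-(d-1)\Gamma$.

Any further rewarded step to an offset $t$ is preceded by a vertical step from $t$ to $t-1$ that follows the previous rewarded step to $t$. These vertical steps are distinct. Each such pair of steps is charged at least $-R^2+(R^2-LP)=-LP$. There are at most $2RS$ pairs, so together they contribute at least
\[-2RS\cdot LP=-32S^2PR^2\ge-R^3/3\ge-\Gamma/3.\qedhere\]
\end{proof}

All values of $x$ and $y$ have absolute value $T^{O(1)}$ and a common denominator $T^{O(1)}$. Multiplying by this denominator makes them integers and scales all costs by the same factor. The encodings and $\theta$ can be computed in time polynomial in $S$ and $\log T$, because every sum involved is a sum of polynomials over $O(S)$ intervals.

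\begin{theorem}\label{thm:np}
Given two integer-valued time series by their piecewise linear encodings, and a rational number $\theta$, it is NP-hard to decide whether $\dtw(x,y)^2\le\theta$.
\end{theorem}

\begin{proof}
Take a 3-CNF formula with $\nu$ variables and $d$ clauses. Assign the $i$-th prime $p^{(i)}$ to the $i$-th variable. Going through the clauses in order, list the test $(p^{(i)},1,c)$ if variable $i$ occurs positively in clause $c$, and the test $(p^{(i)},0,c)$ if it occurs negatively.

If the formula is satisfiable, then so is the list, by the Chinese remainder theorem. Conversely, suppose that $s$ passes a test of every clause. Setting variable $i$ to true exactly if $s\equiv1\pmod{p^{(i)}}$ satisfies the formula. So the list is unsatisfiable if the formula is. Since $\log T=O(\nu\log\nu+\log d)$, the construction takes polynomial time, and \Cref{lem:gap} completes the proof.
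\end{proof}

\paragraph*{Many Pairs at Once.}
To reach the bound $kN$, we place many series on each side so that every pair is examined. For a series $v$ and a number $G$, let $\sigma(v)=\sum_i(G-v_i)^2$.

\begin{lemma}\label{lem:guards}
Let $x^{(1)},\dots,x^{(K)}$ be series of a common length $m_0$, and let $y^{(1)},\dots,y^{(K')}$ be series with $K'\le K$. Suppose that all values have absolute value at most $W$, where $W\ge1$. Define
\[X=G^{2m_0}x^{(1)}G^{2m_0}\cdots x^{(K)}G^{2m_0},\qquad Y=G\,y^{(1)}\,G\cdots y^{(K')}\,G,\]
where $G\ge10W(|X|+|Y|)$. Then
\[\opt(X,Y)=\sum_{i=1}^K\sigma(x^{(i)})+\min_{i_1<\dots<i_{K'}}\ \sum_{j=1}^{K'}\Bigl(\opt(x^{(i_j)},y^{(j)})-\sigma(x^{(i_j)})\Bigr).\]
\end{lemma}

\begin{proof}
For the upper bound, align each $x^{(i_j)}$ optimally with $y^{(j)}$, and match every other row with a single column of value $G$.

For the lower bound, call a cell \emph{mixed} if exactly one of its two values is $G$. The path just described has $m_0(K-K')$ mixed cells. The cost of any warping path differs from $G^2$ times its number of mixed cells by at most $(|X|+|Y|)(2GW+4W^2)<G^2/2$. So an optimal path has at most $m_0(K-K')$ mixed cells.

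Say that $x^{(i)}$ and $y^{(j)}$ \emph{meet} if the optimal path has a cell in their product. If $y^{(j)}$ meets $r\ge1$ of the series $x^{(i)}$, then the $r-1$ separators between these series are matched only with columns of $y^{(j)}$. Let $f$ be the total number of such separators. At most $K'+f$ of the series $x^{(i)}$ meet some $y^{(j)}$. The rows of all the others, and the rows of the $f$ separators, contain only mixed cells. These are at least $m_0(K-K'-f)+2m_0f$ rows.

It follows that $f=0$ and that each $y^{(j)}$ meets exactly one series $x^{(i_j)}$, with $i_1<\dots<i_{K'}$. Moreover, the only mixed cells are one in each row of the remaining series $x^{(i)}$. Each of these series thus contributes $\sigma(x^{(i)})$. The rows of $x^{(i_j)}$ and the columns of $y^{(j)}$ contain no mixed cell, so the path induces a warping path of this pair.
\end{proof}

\begin{theorem}\label{thm:tight}
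Let $\tau\in(0,1]$ and $\varepsilon>0$. Unless the multi-set OV conjecture fails, no algorithm computes in $O(N^{1+\tau-\varepsilon})$ time the DTW distance of two series of length at most $N$ that have at most $N^\tau$ linear segments and integer values of absolute value $N^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume $\varepsilon<\tau$. Take a $q$-OV instance with sets of size $w$ and dimension $d$, where $q$ is a large constant. Put $r=\lfloor\tau q/(1+\tau)\rfloor$ and $q'=q-2r\ge0$. Let $\mathcal A$ be the list of the $w^r$ coordinatewise products of one vector from each of the first $r$ sets. Define $\mathcal A'$ in the same way from the next $r$ sets. Assign distinct primes between $w$ and $O(w)$ to the remaining $q'$ sets. For a set with prime $p$, let each residue $z\in[0,p-1]$ stand for its vector number $z\bmod w$.

\emph{The tests.} Number the coordinates $2,\dots,d+1$. For $a\in\mathcal A$ and $a'\in\mathcal A'$, we form a list of tests with $d+1$ clauses. It starts with the test $(1,0,1)$, which every integer passes. Then, for $c=2,\dots,d+1$ in turn, it contains the following tests.
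\begin{itemize}
\item For each of the $q'$ primes $p$ and each residue $z$ whose vector is zero in coordinate $c$, the test $(p,z,c)$, with $\alpha_h=0$.
\item A test of modulus $1$ with $\beta_h=2Rc$. We set $\alpha_h=0$ if $a_c=0$, and $\alpha_h=2R(c-1)$ otherwise.
\item A test of modulus $1$ with $\alpha_h=0$. We set $\beta_h=2Rc$ if $a'_c=0$, and $\beta_h=2R$ otherwise.
\end{itemize}
By \eqref{eq:shift}, each of the last two tests belongs to clause $c$ if the relevant bit is zero, and to clause $1$ otherwise. By the Chinese remainder theorem, the list is satisfiable if $a$ and $a'$ extend to a solution of the $q$-OV instance, and unsatisfiable otherwise.

The list of moduli is the same for all pairs. The shifts $\alpha_h$ depend only on $a$, and the shifts $\beta_h$ only on $a'$. We thus obtain series $x(a)$ and $y(a')$ and a single threshold $\theta$ for which \Cref{lem:gap} holds. Let $m_0\ge n_0$ be the lengths of these series. By \Cref{obs:multiset}, $\sigma(x(a))$ has the same value $\sigma_0$ for all $a$.

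\emph{A default partner.} Let $W-1$ be the largest absolute value in any of the series. For $|v|\le W$, let $\hat v$ be the constant series with value $v$ and length $m_0$. For $y=y(a')$, we have
\[\opt(\hat v,y)=\sum_j(v-y_j)^2+(m_0-n_0)\min_j(v-y_j)^2 .\]
By \Cref{obs:multiset}, this does not depend on $a'$. Put $\psi(v)=\opt(\hat v,y)-\sigma(\hat v)$. Then, for $x=x(a)$,
\[\psi(v)-(\theta-\sigma_0)=2G\Bigl(m_0v-\sum_ix_i\Bigr)+\Bigl(\opt(\hat v,y)-\theta+\sum_ix_i^2-m_0v^2\Bigr).\]
The last bracket has absolute value at most $|\theta|+5m_0W^2$. Choose $G$ larger than this bound and large enough for \Cref{lem:guards}. The expression is then negative at $v=-W$ and positive at $v=W$. It is Lipschitz in $v$ with a polynomially bounded constant. Binary search therefore finds a $v$ with logarithmically many bits such that $|\psi(v)-(\theta-\sigma_0)|\le1$.

By \Cref{lem:gap}, the quantity $\opt(x(a),y(a'))-\sigma_0$ is smaller than $\psi(v)$ if $a$ and $a'$ extend to a solution, and larger than $\psi(v)$ otherwise.

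\emph{The instance.} Apply \Cref{lem:guards} as follows. On the first side take $w^r$ copies of $\hat v$, then all series $x(a)$, then $w^r$ further copies of $\hat v$. On the second side take all series $y(a')$. Every $y(a')$ can be paired with a copy of $\hat v$. Also, any one pair $(x(a),y(a'))$ can be used while all other series on the second side are paired with copies of $\hat v$. Hence the minimum in \Cref{lem:guards} is smaller than $w^r\psi(v)$ if and only if the $q$-OV instance has a solution. Finally, we scale all values to integers.

\emph{Size.} In \eqref{eq:params} we have $S=O(wd)$, $P=O(w)$, and $\Pi=O(w^{q'})$. Thus $T=O(w^{q'+4}d^3)$. The final series have length $O(w^{q-r+5}d^4)$ and $O(w^{r+1}d)$ segments. So they satisfy the bounds of the theorem for some
\[N=O\bigl(w^{q/(1+\tau)+6/\tau}\,d^{4/\tau}\bigr),\]
and they can be constructed in $\tilde O(N)$ time. The assumed algorithm would solve $q$-OV in time $O(w^{q-\varepsilon q/2+12/\tau}\poly(d))$. For large $q$, this is $O(w^{q-1}\poly(d))$.
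\end{proof}

Choosing $\tau$ small shows that no polynomial dependence on $k$ can buy a smaller exponent of $N$.

\begin{corollary}
Unless the multi-set OV conjecture fails, there is no $\varepsilon>0$ for which the DTW distance of series of length $N$ with $k$ linear segments can be computed in $\poly(k)\cdot N^{1-\varepsilon}$ time.
\end{corollary}

\section{Conclusion}

For piecewise polynomial time series, the complexity of exact DTW changes abruptly between degrees zero and one. Runs can be handled in $\tilde O(k^2)$ time. For every fixed positive degree the problem is NP-hard, and its complexity is $(kN)^{1\pm o(1)}$ under the multi-set OV conjecture. The results are theoretical, and we have not evaluated the algorithm experimentally. They do not improve the quadratic bound for series that do not compress.

The gap in \Cref{lem:gap} is a tiny fraction of the distance. It therefore remains open whether a $(1+\varepsilon)$-approximation for piecewise linear series can be computed in time polynomial in $k$, $\log N$, and $1/\varepsilon$. Our proofs also leave open the complexity when the local cost is the absolute difference, and when only one of the two series has non-constant segments.

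\end{document}
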